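\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\supn}[1]{\lVert #1\rVert_\infty}

\title{Adaptation of multi-bandwidth Gaussian process priors:\\ a short proof by Chebyshev expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Pati and Dunson showed that a smooth stationary Gaussian process, rescaled at random along each coordinate, adapts to the anisotropic smoothness of an unknown function and to the set of variables on which it depends. We give a short, self-contained proof of their theorem. A single variance bound for the Chebyshev coefficients of the process yields an explicit sieve, and the small ball estimate follows from the entropy of that sieve by the pigeonhole principle. The proof does not use entropy bounds for reproducing kernel Hilbert spaces, the Kuelbs--Li theorem or Borell's inequality. It treats anisotropy, dimension reduction and their combination together.
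\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62G20; secondary 60G15, 62G07.

\noindent\emph{Key words and phrases.} Adaptation, anisotropy, Chebyshev polynomials, Gaussian process, posterior contraction, small ball probability.

\section{Introduction}\label{sec:intro}

A Gaussian process with covariance kernel $\exp(-\|s-t\|^2)$ has analytic sample paths. It becomes a good prior for rougher functions when its argument is multiplied by a random inverse bandwidth. \citet{vv09} proved that a gamma distribution for the $d$th power of this factor gives the posterior contraction rate $n^{-\alpha/(2\alpha+d)}$, up to logarithms, for every $\alpha$-smooth function of $d$ variables and every $\alpha>0$.

If the function depends only on the coordinates in a set $I$ and has smoothness $\alpha_j$ in coordinate $j$, the minimax rate is $n^{-\alpha_0/(2\alpha_0+1)}$, where $\alpha_0^{-1}=\sum_{j\in I}\alpha_j^{-1}$. \citet{bpd14}, henceforth BPD, gave each coordinate its own inverse bandwidth and found joint priors that attain this rate, again up to logarithms, without knowledge of $I$ or of the $\alpha_j$. Their main theorem verifies the three conditions from which such rates are deduced: the prior charges a neighborhood of the truth, it concentrates on a sieve, and the sieve has small entropy.

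The proof in BPD extends that of \citet{vv09} and is organized around the unit ball of the reproducing kernel Hilbert space (RKHS). The entropy of this ball is bounded by analytic continuation and piecewise polynomial approximation. The theorem of \citet{kl93}, together with a preliminary crude estimate, converts the entropy bound into a small ball bound. The small ball bound is then inserted in Borell's inequality to show that the process lies near a multiple of the ball. Since bandwidth vectors are not totally ordered, one more entropy bound is needed for a union of such balls. The later treatments known to us also go through the RKHS ball; see Chapter 11 of \citet{gv17} for a single bandwidth, and \citet{cr24} and \citet{dg25} for several.

The purpose of this article is to replace that chain of estimates by one computation on the sample paths. The Chebyshev coefficients of the rescaled process have standard deviations that decay geometrically. The process therefore lies, with high probability, in an explicit box of coefficients, whose entropy is found by rounding. The small ball bound is a consequence of this sieve, where before it was an ingredient. The bandwidths enter only through the product $\prod_j(1+a_j)$, so that one argument serves for all the priors in BPD.

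The individual tools are old. Geometric decay of Chebyshev coefficients is Bernstein's argument, and counting rounded coefficients goes back to \citet{kt59}. Sieves defined through series coefficients are usual for series priors [\citet{sg15}]. Small ball probabilities were linked to finite-dimensional approximation by \citet{ll99} and to quantization by \citet{dfms03}, and were studied for smooth stationary processes by \citet{ailz09}. The comparison of two independent copies in Lemma~\ref{lem:small} is folklore. From \citet{vv09} and BPD we keep the approximation of the truth by a higher-order kernel, one coordinate at a time, and the Cameron--Martin shift. The choice of Dirichlet weights in Lemma~\ref{lem:prior} is also that of BPD. Each of these steps is proved below.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:aux} contains the estimates for the process and for the bandwidths. They are combined in Section~\ref{sec:proof}, and Section~\ref{sec:disc} closes with some comments.

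\section{Preliminaries}\label{sec:prelim}

For $\ba\in[0,\infty)^d$ and $t\in\R^d$, let
\[
\ba\cdot t=(a_1t_1,\dots,a_dt_d),\qquad V(\ba)=\prod_{j=1}^d(1+a_j).
\]
The Euclidean inner product and norm are $(\lambda,t)$ and $\|\lambda\|$. The supremum norm on $[0,1]^d$ is $\supn{\cdot}$, and $N(\eps,B)$ is the least number of closed $\supn{\cdot}$-balls of radius $\eps$ that cover $B\subset C[0,1]^d$.

For $\alpha>0$, let $l$ be the largest integer strictly below $\alpha$. A function of one variable is \emph{$\alpha$-H\"older with constant $L$} if its derivatives of orders $0,\dots,l$ are bounded by $L$ and $|f^{(l)}(x)-f^{(l)}(y)|\le L|x-y|^{\alpha-l}$. Let $\bal\in(0,\infty)^d$ and let $I\subset\{1,\dots,d\}$ be nonempty. The class $C^{\bal}[0,1]^I$ consists of the $w\in C[0,1]^d$ that depend only on $(t_j:j\in I)$ and, for some $L$ and each $j\in I$, are $\alpha_j$-H\"older in $t_j$ with constant $L$ whatever the values of the other coordinates. We write $C^{\bal}[0,1]^d$ when $I=\{1,\dots,d\}$. The isotropic H\"older class $C^\alpha[0,1]^I$ is contained in the class with $\bal=(\alpha,\dots,\alpha)$. Throughout,
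\[
\alpha_0=\Bigl(\sum_{j\in I}\alpha_j^{-1}\Bigr)^{-1}.
\]

The letters $c,K,K_1,\dots$ and the symbol $\lesssim$ involve positive constants that may depend on the dimension, the prior and the true function, but not on $\ba,r,x,\eps$ or $n$.

We use the Cameron--Martin formula in the following form. Let $W$ be a centered Gaussian process with continuous paths, let $Z$ belong to the closed linear span of the $W_s$ in $L_2(\PP)$, and suppose that $h(s)=\E ZW_s$ is continuous. Then, for Borel sets $M$,
\begin{equation}\label{eq:CM}
\PP(W-h\in M)=\E\bigl[e^{-Z-\E Z^2/2}\,1\{W\in M\}\bigr].
\end{equation}
Indeed, $\E e^{Y-Z-\E Z^2/2}=e^{\E Y^2/2-\E YZ}$ for every finite linear combination $Y$ of the $W_s$, so the two laws have the same finite-dimensional distributions.

\section{Main results}\label{sec:main}

Let $W=\{W_t:t\in\R^d\}$ be a centered stationary Gaussian process with
$\E W_sW_t=\int e^{i(\lambda,s-t)}\nu(d\lambda)$. We assume that, for some $\delta,\rho,c_0>0$,
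\begin{gather}
\sigma^2:=\int e^{\delta\|\lambda\|}\,\nu(d\lambda)<\infty,\label{eq:tail}\\
\nu(d\lambda)\ge c_0\,d\lambda\quad\text{on }\Lambda:=[-2\rho,2\rho]^d.\label{eq:low}
\end{gather}
Both conditions hold for the squared exponential kernel. By \eqref{eq:tail} and Kolmogorov's criterion, we may take $W$ to have continuous paths.

Condition \eqref{eq:low} is not an extra restriction relative to BPD. A spectral density bounded below near the origin is the hypothesis of their Lemma 4.2, on which their theorems rest, although it is not repeated in the statements. It cannot simply be omitted: for $\nu=\delta_0$ all sample paths are constant.

Put $W^{\ba}=\{W_{\ba\cdot t}:t\in[0,1]^d\}$. The prior is the law of $W^{\bA}$, where $\bA$ is a random vector independent of $W$. Given a function $w_0$, we seek sets $B_n\subset C[0,1]^d$ such that
\begin{align}
\log N(\bar\eps_n,B_n)&\le Dn\bar\eps_n^2,\label{eq:c1}\\
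\PP(W^{\bA}\notin B_n)&\le e^{-Cn\eps_n^2},\label{eq:c2}\\
\PP(\supn{W^{\bA}-w_0}\le\eps_n)&\ge e^{-n\eps_n^2}.\label{eq:c3}
\end{align}
The priors on $\bA$ are built from a density $g$ on $(0,\infty)$ that satisfies, for large $x$,
\begin{equation}\label{eq:g}
C_1x^pe^{-D_1x\log^qx}\le g(x)\le C_2x^pe^{-D_2x\log^qx},
\end{equation}
with $C_1,C_2,D_1,D_2>0$ and $p,q\ge0$. Gamma densities have $q=0$. In all three theorems below, the rates are
\begin{equation}\label{eq:rates}
\eps_n=n^{-\alpha_0/(2\alpha_0+1)}(\log n)^{\kappa_1},\qquad
\bar\eps_n=\eps_n(\log n)^{(d+1)/2},\qquad
\kappa_1>\frac{\max(d+1,q)}{2+1/\alpha_0},
\end{equation}
where any such $\kappa_1$ may be chosen. The theorems are Theorems 3.1--3.3 of BPD, with these explicit logarithmic factors.

\subsection{Anisotropic smoothness}

The first prior rescales every coordinate.
\begin{itemize}
\item[(PA)] Let $(\Theta_1,\dots,\Theta_d)$ have a Dirichlet distribution. Independently, let $G_1,\dots,G_d$ be i.i.d.\ with density $g$. Set $A_j=G_j^{\Theta_j}$.
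\end{itemize}

\begin{theorem}\label{thm:aniso}
Assume \eqref{eq:tail} and \eqref{eq:low}. Let $\bA$ follow \textup{(PA)} and let $w_0\in C^{\bal}[0,1]^d$. For every $C>1$ there are compact sets $B_n\subset C[0,1]^d$ and a constant $D$ such that \eqref{eq:c1}--\eqref{eq:c3} hold for all large $n$, with the rates \eqref{eq:rates}.
\end{theorem}

\subsection{Dimension reduction}

Let $S$ be a random subset of $\{1,\dots,d\}$ that takes every value with positive probability. In BPD, the size of $S$ is uniform, and $S$ is uniform given its size.
\begin{itemize}
\item[(PD)] Let $G$ have density $g$ and be independent of $S$, and let $U\ge0$ be a bounded random variable. Set $A_j=G^{1/|S|}$ for $j\in S$ and $A_j=U$ for $j\notin S$.
\end{itemize}

\begin{theorem}\label{thm:dim}
Assume \eqref{eq:tail} and \eqref{eq:low}. Let $\bA$ follow \textup{(PD)} and let $w_0\in C^{\alpha}[0,1]^I$. Then the conclusion of Theorem~\ref{thm:aniso} holds with $\alpha_0=\alpha/|I|$, so that the power of $n$ in the rates is $-\alpha/(2\alpha+|I|)$.
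\end{theorem}

\subsection{The two cases combined}

\begin{itemize}
\item[(P)] Given $S$, let $(\Theta_j:j\in S)$ have a Dirichlet distribution. Independently of $(S,\Theta)$, let $G_1,\dots,G_d$ be i.i.d.\ with density $g$. Set $A_j=G_j^{\Theta_j}$ for $j\in S$, and set $A_j$ equal to a fixed nonnegative constant for $j\notin S$.
\end{itemize}

\begin{theorem}\label{thm:both}
Assume \eqref{eq:tail} and \eqref{eq:low}. Let $\bA$ follow \textup{(P)} and let $w_0\in C^{\bal}[0,1]^I$. Then the conclusion of Theorem~\ref{thm:aniso} holds with $\alpha_0^{-1}=\sum_{j\in I}\alpha_j^{-1}$.
\end{theorem}

\begin{remark}
The proof also allows equality for $\kappa_1$ in \eqref{eq:rates}, if $\eps_n$ is multiplied by a large constant. For gamma priors, these are the exponents that result from the prior mass and entropy bounds in Section 5.1 of BPD, and those of \citet{vv09} in the isotropic case. The theorems of BPD leave the exponents unspecified. A comment after their Theorem 3.3 quotes other values without derivation, and we make no claim about those.
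\end{remark}

\subsection{Statistical applications}

The rates for regression and density estimation in Theorems 3.4 and 3.6 of BPD are deduced from \eqref{eq:c1}--\eqref{eq:c3} by the general theory in \citet{vv08}. That deduction is unaffected by how the three conditions are proved, and we do not repeat it. The lower bound for a single bandwidth in Theorem 3.7 of BPD is a separate result and is not considered here.

\section{Auxiliary results}\label{sec:aux}

\subsection{The process with fixed bandwidths}

The first lemma is the center of the proof. It provides one set that captures $W^{\ba}$ for all $\ba$ with $V(\ba)\le r$.

\begin{lemma}\label{lem:sieve}
There are a constant $r_0\ge e$ and compact sets $\cB_r\subset C[0,1]^d$, $r\ge r_0$, such that
\begin{itemize}
\item[\textup{(i)}] $\PP(W^{\ba}\notin\cB_r)\le e^{-r}$ whenever $V(\ba)\le r$;
\item[\textup{(ii)}] $\log N(\eps,\cB_r)\lesssim r\log^{d+1}(r/\eps)$ for $0<\eps\le1$.
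\end{itemize}
\end{lemma}

\begin{proof}
For $k\in\Z^d$, let $T_k(t)=\prod_j\cos(k_j\arccos t_j)$, so that $\supn{T_k}\le1$. Put $\eta=\min\{1/3,\delta/(12d)\}$. For a vector $\bb$ of positive integers with $\prod_jb_j\le r$, define
\[
\tau_k=\exp\Bigl(-\eta\sum_{j=1}^d\frac{|k_j|}{b_j}\Bigr),\qquad
\cK_{\bb}=\Bigl\{\sum_{k\in\Z^d}x_kT_k:\ x_k\in\R,\ |x_k|\le r\tau_k^2\Bigr\}.
\]
Summing geometric series gives
\begin{equation}\label{eq:sum}
\sum_k\tau_k\le\prod_j(1+2b_j/\eta)\lesssim r.
\end{equation}
Thus $\cK_{\bb}$ is a continuous image of a product of compact intervals, and is compact. Let $\cB_r$ be the union of the sets $\cK_{\bb}$, of which there are at most $r^d$.

(i) Take $b_j=1+\lfloor a_j\rfloor$, so that $a_j\le b_j$ and $\prod_jb_j\le r$. Write $\cos\varphi=(\cos\varphi_1,\dots,\cos\varphi_d)$ and
\[
\xi_k=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}W_{\ba\cdot\cos\varphi}\,e^{i(k,\varphi)}\,d\varphi .
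\]
Since $W_{\ba\cdot\cos\varphi}$ is even in each $\varphi_j$, the $\xi_k$ are real centered Gaussian variables, even in each $k_j$. By Fubini's theorem,
\[
\E\xi_k^2=\int\prod_{j=1}^d\Bigl|\frac1{2\pi}\int_{-\pi}^{\pi}e^{ia_j\lambda_j\cos z+ik_jz}\,dz\Bigr|^2\nu(d\lambda).
\]
The inner integrand is entire and $2\pi$-periodic in $z$, so we may move the path to $\operatorname{Im}z=\pm y$, with the sign of $k_j$. There $|\operatorname{Im}\cos z|\le\sinh y$, and the integrand has modulus at most $\exp(a_j|\lambda_j|\sinh y-|k_j|y)$. Choose $y=3\eta/b_j\le1$. Then $a_j\sinh y\le2a_jy\le6\eta$, and hence
\begin{equation}\label{eq:var}
\E\xi_k^2\le\tau_k^6\int e^{12\eta\sum_j|\lambda_j|}\,\nu(d\lambda)\le\sigma^2\tau_k^6 .
\end{equation}

If $|\xi_k|\le r\tau_k^2$ for all $k$, the Fourier series of the continuous function $W_{\ba\cdot\cos\varphi}$ converges absolutely, and therefore to that function. Setting $\varphi_j=\arccos t_j$ gives $W^{\ba}=\sum_k\xi_kT_k\in\cK_{\bb}$. Let $r_0^2\ge2\sigma^2$. The Gaussian tail bound, the inequality $e^{-uv}\le e^{-u}/v$ for $u,v\ge1$, and \eqref{eq:sum} now give
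\[
\PP(W^{\ba}\notin\cB_r)\le\sum_k2\exp\Bigl(-\frac{r^2}{2\sigma^2\tau_k^2}\Bigr)
\le2e^{-r^2/(2\sigma^2)}\sum_k\tau_k^2\lesssim re^{-r^2/(2\sigma^2)}.
\]
This proves (i) when $r_0$ is large enough.

(ii) Given an element of $\cK_{\bb}$ and an integer $m\ge1$, delete the terms with $|k_j|>mb_j$ for some $j$. These have $\tau_k\le e^{-\eta m}$, so by \eqref{eq:sum} the error is $\lesssim r^2e^{-\eta m}$. It is at most $\eps/2$ for some $m\lesssim\log(r/\eps)$. There remain $J\le(3m)^dr$ coefficients, each in $[-r,r]$. Rounding them toward zero to multiples of $\eps/(2J)$ adds an error of at most $\eps/2$. Consequently
\[
\log N(\eps,\cK_{\bb})\le J\log(1+4Jr/\eps)\lesssim r\log^{d+1}(r/\eps).
\]
Taking the union over $\bb$ adds at most $d\log r$.
\end{proof}

\begin{lemma}\label{lem:small}
If $r\ge r_0$, $V(\ba)\le r$ and $0<\eps\le1$, then
\[
-\log\PP(\supn{W^{\ba}}\le\eps)\lesssim r\log^{d+1}(r/\eps).
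\]
\end{lemma}

\begin{proof}
Cover $\cB_r$ by $N=N(\eps/2,\cB_r)$ balls of radius $\eps/2$. By Lemma~\ref{lem:sieve}(i), one of them contains $W^{\ba}$ with probability at least $1/(2N)$. Two independent copies of $W^{\ba}$ both fall in this ball with probability at least $(2N)^{-2}$, and their difference has the law of $\sqrt2\,W^{\ba}$. Hence $\PP(\supn{W^{\ba}}\le\eps)\ge(2N)^{-2}$. Apply Lemma~\ref{lem:sieve}(ii).
\end{proof}

To move the center of the ball to $w_0$, we need a form of Jackson's classical approximation theorem. The proof is included because the function is given only on the cube. The extension in it is that of \citet{h41}.

\begin{lemma}\label{lem:jackson}
Let $w\in C^{\bal}[0,1]^I$. There is $R\ge1$ such that, for all positive numbers $N_j$, $j\in I$, some real trigonometric polynomial $F$ in $(t_j:j\in I)$, of degree at most $N_j$ in $t_j$, satisfies
\[
\sup_{\R^d}|F|\le R,\qquad\supn{F-w}\le R\sum_{j\in I}N_j^{-\alpha_j}.
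\]
\end{lemma}

\begin{proof}
Consider first one variable and one exponent $\alpha$, with $l$ as in Section~\ref{sec:prelim}. Solve the Vandermonde system $\sum_{i=1}^{l+1}\gamma_i(-1/i)^k=1$, $0\le k\le l$. Extend $f\in C[0,1]$ by
\[
f(-t)=\sum_i\gamma_if(t/i),\qquad f(1+t)=\sum_i\gamma_if(1-t/i),\qquad0<t\le1 .
\]
If $f$ has $l$ derivatives, they match at $0$ and at $1$. Multiply by a fixed smooth function that equals $1$ on $[0,1]$ and is supported in $(-1,2)$, and continue with period $2\pi$. The result $\tilde f$ is linear in $f$, and its supremum norm and its $\alpha$-H\"older constant on $\R$ are at most fixed multiples of those of $f$.

Let $\psi$ be a real Schwartz function whose Fourier transform $\int\psi(y)e^{-i\lambda y}dy$ equals $1$ near $0$ and vanishes outside $[-1,1]$. Set
\[
Hf(t)=\int\psi(y)\tilde f(t-y/N)\,dy .
\]
The Fourier coefficients of $Hf$ of order above $N$ vanish, and $\sup_{\R}|Hf|\le K\supn f$. Moreover, $\int\psi=1$ and the higher moments of $\psi$ are zero. If $f$ is $\alpha$-H\"older with constant $L$, Taylor's formula therefore gives $|Hf-f|\le KLN^{-\alpha}$ on $[0,1]$.

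In general, relabel so that $I=\{1,\dots,d_0\}$. Let $H_j$ be the operator above, with parameters $(\alpha_j,N_j)$, acting on $t_j$. Then $F=H_1\cdots H_{d_0}w$ has the stated degrees and is bounded by $K^{d_0}\supn w$. On the cube,
\[
w-F=\sum_{j=1}^{d_0}H_1\cdots H_{j-1}(w-H_jw),
\]
and the $j$th term is bounded by $K^jLN_j^{-\alpha_j}$.
\end{proof}

The polynomial $F$ is not square integrable, so we multiply it by a window before shifting. The window has bounded spectrum and is very close to $1$ on the region of interest. This also takes care of the coordinates outside $I$, whose inverse bandwidths need not be large.

\begin{lemma}\label{lem:shift}
Let $w\in C^{\bal}[0,1]^I$. There is a constant $K_1$ such that, if $r\ge r_0$, $0<\eps\le1$, $V(\ba)\le r$ and $a_j^{\alpha_j}\ge K_1/\eps$ for all $j\in I$, then
\[
-\log\PP(\supn{W^{\ba}-w}\le\eps)\lesssim r\log^{d+1}(r/\eps).
\]
\end{lemma}

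\begin{proof}
Take $F$ from Lemma~\ref{lem:jackson} with $N_j=\rho a_j$. If $K_1$ is large, then $\supn{F-w}\le\eps/4$. The function $F_1(s)=F(s_j/a_j:j\in I)$ is bounded by $R$, has its frequencies in $[-\rho,\rho]^d$, and satisfies $F_1(\ba\cdot t)=F(t)$.

Let $u(s)=\prod_j\{\sin(\gamma s_j)/(\gamma s_j)\}^2$, with $\gamma\in(0,\rho/2]$ so small that $u\ge1/2$ on $[0,1]^d$. This function is integrable, takes values in $[0,1]$, and has Fourier transform supported in $[-\rho,\rho]^d$. With $m=\lceil\log_2(4R/\eps)\rceil$, define
\[
v(s)=u\Bigl(\frac{s_1}{m(1+a_1)},\dots,\frac{s_d}{m(1+a_d)}\Bigr),\qquad
\chi=1-(1-v)^m,\qquad h=\chi F_1 .
\]
The function $h$ has three properties.
\begin{itemize}
\item For $t\in[0,1]^d$ we have $v(\ba\cdot t)\ge1/2$. Hence $|1-\chi(\ba\cdot t)|\le2^{-m}$ and $|h(\ba\cdot t)-w(t)|\le\eps/2$.
\item Since $0\le\chi\le\min(1,mv)$, the function $h$ is integrable and $\int h^2\le R^2m\int v\lesssim rm^{d+1}$.
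\item The window $\chi$ is a linear combination of $v,\dots,v^m$, and the Fourier transform of $v$ is supported in $[-\rho/m,\rho/m]^d$. Hence that of $h$ is supported in $\Lambda$. That is, $h(s)=\int_\Lambda\hat h(\lambda)e^{i(\lambda,s)}d\lambda$, with $\int|\hat h|^2\le\int h^2$ by Plancherel's theorem.
\end{itemize}

For finitely many reals $x_k$ and points $s_k\in\R^d$, the Cauchy--Schwarz inequality and \eqref{eq:low} give
\[
\Bigl|\sum_kx_kh(s_k)\Bigr|^2\le\int h^2\int_\Lambda\Bigl|\sum_kx_ke^{i(\lambda,s_k)}\Bigr|^2d\lambda
\le\frac{\int h^2}{c_0}\;\E\Bigl(\sum_kx_kW_{s_k}\Bigr)^2 .
\]
By the Riesz representation theorem, there is a $Z$ in the closed linear span of $W$ with $\E ZW_s=h(s)$ for all $s$ and $\E Z^2\le c_0^{-1}\int h^2\lesssim rm^{d+1}$. Now use \eqref{eq:CM} and the fact that $(W,Z)$ and $(-W,-Z)$ have the same law:
\begin{align*}
\PP(\supn{W^{\ba}-w}\le\eps)&\ge\PP\Bigl(\sup_{t\in[0,1]^d}|W_{\ba\cdot t}-h(\ba\cdot t)|\le\eps/2\Bigr)\\
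&=e^{-\E Z^2/2}\,\E\bigl[\cosh(Z)\,1\{\supn{W^{\ba}}\le\eps/2\}\bigr]\\
&\ge e^{-\E Z^2/2}\,\PP(\supn{W^{\ba}}\le\eps/2).
\end{align*}
Since $m\lesssim\log(r/\eps)$, Lemma~\ref{lem:small} completes the proof.
\end{proof}

\subsection{The prior on the bandwidths}

\begin{lemma}\label{lem:prior}
In the setting of any of Theorems~\ref{thm:aniso}--\ref{thm:both}, there are constants $c\in(0,1]$ and $K_2$ such that, for all large $x$,
\begin{itemize}
\item[\textup{(i)}] $\PP(V(\bA)>x)\le e^{-cx}$;
\item[\textup{(ii)}] $-\log\PP\bigl(V(\bA)\le K_2x\text{ and }A_j^{\alpha_j}\ge cx^{\alpha_0}\text{ for all }j\in I\bigr)\lesssim x\log^qx$.
\end{itemize}
\end{lemma}

\begin{proof}
All three priors have $A_j=G_j^{\Theta_j}$ for $j\in S$, with weights that sum to one, and bounded $A_j$ for $j\notin S$. In (PA), $S=I=\{1,\dots,d\}$. In (PD), all the $G_j$ equal $G$ and $\Theta_j=1/|S|$. With $\bar G=\max(1,G_1,\dots,G_d)$, we have $1+A_j\le2\bar G^{\Theta_j}$ for $j\in S$, so that
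\begin{equation}\label{eq:V}
V(\bA)\le K\bar G .
\end{equation}
By \eqref{eq:g}, each $G_j$ has an exponentially decaying tail, and (i) follows.

For (ii), consider the event
\[
S=I,\qquad\Theta_j\ge\frac{\alpha_0}{\alpha_j}-\frac1{\log x}\quad(j\in I),\qquad x\le G_j\le2x\quad(1\le j\le d).
\]
On it, $V(\bA)\le2Kx$ by \eqref{eq:V}, and $A_j\ge x^{\Theta_j}\ge e^{-1}x^{\alpha_0/\alpha_j}$ for $j\in I$. It remains to bound its probability. First, $\PP(S=I)>0$. Given $S=I$, the condition on $\Theta$ is automatic under (PD) or if $|I|=1$. Otherwise it holds on a ball of radius $1/\log x$ around the interior point $(\alpha_0/\alpha_j:j\in I)$ of the simplex. The Dirichlet density is bounded below near this point, so the conditional probability is at least a constant times $(\log x)^{-d}$. Finally, the condition on the $G_j$ is independent of $(S,\Theta)$, and its probability is at least $(\int_x^{2x}g)^d$. By \eqref{eq:g}, $-\log\int_x^{2x}g\lesssim x\log^qx$.
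\end{proof}

\section{Proof of the main results}\label{sec:proof}

We prove Theorems~\ref{thm:aniso}--\ref{thm:both} together. Let $c$, $K_1$ and $K_2$ be the constants of Lemmas~\ref{lem:shift} and~\ref{lem:prior}, with $w=w_0$.

\emph{Prior mass.} For small $\eps$, put $x=\{K_1/(c\eps)\}^{1/\alpha_0}$ and $r=K_2x$. Lemma~\ref{lem:shift} applies to every value of $\bA$ in the event of Lemma~\ref{lem:prior}(ii). Since $\bA$ and $W$ are independent,
\[
-\log\PP(\supn{W^{\bA}-w_0}\le\eps)\lesssim r\log^{d+1}(r/\eps)+x\log^qx
\lesssim\eps^{-1/\alpha_0}\{\log(1/\eps)\}^{\max(d+1,q)}.
\]
At $\eps=\eps_n$, the right-hand side is of order $n^{1/(2\alpha_0+1)}(\log n)^{\max(d+1,q)-\kappa_1/\alpha_0}$. By the condition on $\kappa_1$ in \eqref{eq:rates}, this is of smaller order than $n\eps_n^2=n^{1/(2\alpha_0+1)}(\log n)^{2\kappa_1}$. Hence \eqref{eq:c3} holds for large $n$.

\emph{Sieve.} Put $r_n=2Cn\eps_n^2/c$ and $B_n=\cB_{r_n}$. By Lemmas~\ref{lem:sieve}(i) and~\ref{lem:prior}(i), for large $n$,
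\[
\PP(W^{\bA}\notin B_n)\le e^{-r_n}+\PP(V(\bA)>r_n)\le2e^{-cr_n}\le e^{-Cn\eps_n^2},
\]
which is \eqref{eq:c2}. By Lemma~\ref{lem:sieve}(ii),
\[
\log N(\bar\eps_n,B_n)\lesssim r_n\log^{d+1}(r_n/\bar\eps_n)\lesssim Cn\eps_n^2(\log n)^{d+1}=Cn\bar\eps_n^2,
\]
which is \eqref{eq:c1}. \qed

\section{Discussion}\label{sec:disc}

The two assumptions on the spectral measure have separate roles. The exponential moment \eqref{eq:tail} gives the variance bound \eqref{eq:var}, and with it the sieve and the centered small ball probability. The lower bound \eqref{eq:low} is used once, for the shift in Lemma~\ref{lem:shift}. The measure $\nu$ may have a singular part, and no monotonicity of a spectral density or nesting of Hilbert spaces is needed.

The distribution of $\bA$ enters only through Lemma~\ref{lem:prior}. The Dirichlet weights serve to keep $V(\bA)$ exponentially integrable while letting it be shared among the coordinates in any proportions. Any other prior with the two properties in that lemma gives the same rates. In particular, one can penalize the product $V(\ba)$ directly, as \citet{dg25} propose.

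\end{document}
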